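\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\HS}{{\mathcal{L}_2}}
\allowdisplaybreaks

\begin{document}

\title[Euler polygons and multi-valued SEIs]{Euler polygons and multi-valued stochastic evolution inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fan, Hong and Liu on the existence of weak solutions to stochastic evolution inclusions whose drift is the sum of a multi-valued maximal-monotone operator and a pseudo-monotone operator, for any coercivity exponent $\alpha>1$. The solution is a limit of explicit Euler polygons, whose coefficients are frozen until the polygon leaves a small ball. The proof uses no Yosida approximation and no existence theorem for stochastic equations, and tightness is checked only for real-valued processes. Reflexivity of the state space replaces uniform convexity.

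Strong well-posedness and almost sure extinction in finite time then follow by brief arguments.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A multi-valued stochastic evolution inclusion (SEI) is a relation
\begin{equation*}
dX(t)\in -F(t,X(t))\,dt+\sigma(t,X(t))\,dW(t)
\end{equation*}
with a set-valued drift $F$. Such drifts appear when a constitutive law has jumps, as in models of sandpiles and of phase changes.

The finite-dimensional theory goes back to Kr\'ee \cite{Kree} and C\'epa \cite{Cepa}. In a Gelfand triple, Zhang \cite{Zhang} treated multi-valued operators acting in the pivot space, while Liu and Stephan \cite{LS} and Gess and T\"olle \cite{GT} treated operators with coercivity exponent at most $2$. Fan, Hong and Liu \cite{FHL} reached every exponent $\alpha>1$ and allowed a pseudo-monotone perturbation. Our purpose is to give a simpler proof of their result.

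\subsection{Variational framework}

Let $V$ be a reflexive Banach space, densely and compactly embedded in a separable Hilbert space $H$. We work in the triple $V\subset H\subset V^*$ and write $\la\cdot,\cdot\ra$ for the pairing of $V^*$ with $V$. Since $H$ is dense in $V^*$, both $V^*$ and $V$ are separable. Let $W$ be a cylindrical Wiener process on a separable Hilbert space $U$, with coordinates $W^k$ in an orthonormal basis $\{b_k\}$. The Hilbert--Schmidt norm on $L_2(U,H)$ is denoted by $\|\cdot\|_\HS$. On $[0,T]$ we consider
\begin{equation}\label{sei}
dX(t)+B(t,X(t))dt\in-\A(t,X(t))dt+\sigma(t,X(t))dW(t),\quad X(0)=x\in H,
\end{equation}
where $\A$, $B$ and $\sigma$ are measurable maps from $[0,T]\times V$ to $2^{V^*}$, $V^*$ and $L_2(U,H)$, respectively.

The main theorem of \cite{FHL}, restated below as Theorem \ref{weak}, gives a weak solution when $\A$ is maximal-monotone and $B$ is pseudo-monotone. The proof in \cite{FHL} is the only one we know of, and it has two layers. First, $\A$ is replaced by a Yosida approximation built on a duality map adapted to $\alpha$. The regularized equation is solved by a theorem of R\"ockner, Shang and Zhang \cite{RSZ}, which itself rests on Galerkin approximation, tightness and identification of the limit. Second, tightness and identification are carried out again to remove the regularization.

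We use one approximation and one passage to the limit. Three observations make this possible.

\begin{enumerate}[(i)]
\item \emph{The drift need not be regularized.} An Euler polygon makes sense for any selection of $F=\A+B$, however discontinuous. We freeze the coefficients at a point $v$ until the polygon leaves a small $V$-ball around $v$. The radius is chosen so that the error in the energy balance is $O(1/n)$ on every path, whatever the value of $\alpha$. This replaces the duality map, the resolvent, the Yosida approximation and the existence theorem of \cite{RSZ}.

\item \emph{Tightness of each coordinate is enough.} It follows from one moment bound, and convergence in $H$ is recovered afterwards from the compact embedding. The time-translation estimates in $L^\alpha([0,T],H)$, proved in \cite{FHL,RSZ} separately for $\alpha\le2$ and $\alpha>2$, are not needed.

\item \emph{Only the sum $\A+B$ has to be identified.} Its values are closed and convex, so this can be done at each point $(t,\omega)$. We need neither separate limits for the two parts of the drift nor the maximality of the operator induced by $\A$ on $L^\alpha([0,T]\times\Omega,V)$.
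\end{enumerate}

Apart from textbook probability and functional analysis, the only result we quote is It\^o's formula for $\|\cdot\|_H^2$.

Each ingredient has a history. Euler polygons were used in existence proofs by Krylov \cite{Kr} and by Gy\"ongy and Krylov \cite{GK96}; see \cite{GM} for discretizations of monotone SPDEs. Updating a polygon at exit times is an idea of Bichteler \cite{Bi} and Karandikar \cite{Ka}, who used it for Lipschitz equations. Compactness through coordinates goes back to Hopf \cite{Hopf}. The pointwise treatment of pseudo-monotonicity comes from the deterministic theory \cite{LM,Hi,Sh}; it was adapted to SPDEs in \cite{RSZ} and is also used in \cite{FHL}. Mazur's lemma is the classical means of passing to the limit in a differential inclusion \cite{AC}. Our contribution is the exit-time scheme with a state-dependent radius for \eqref{sei}, and the resulting reduction of the proof to a single limit.

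\subsection{Finite-time extinction}

Extinction of singular stochastic diffusions has been studied, among others, in \cite{RW,G15,HLL}. For \eqref{sei} with $\alpha<2$ and linear noise, \cite{FHL} bounds the mean extinction time after proving $L^2$-convergence of the Yosida approximations. We apply the same Lyapunov function, $\|\cdot\|_H^{2-\alpha}$, to the solution itself, so that no approximation is involved.

Section \ref{prelim} collects three standard facts. Section \ref{wp} proves the existence theorem and then strong well-posedness. Section \ref{ext} treats extinction. The Appendix contains the proofs of two known lemmas.

\section{Preliminaries}\label{prelim}

We write $\wto$ for weak convergence, $\alpha'=\alpha/(\alpha-1)$, and $\Omega_T=[0,T]\times\Omega$, equipped with the measure $dt\otimes\PP$.

\subsection{Maximal-monotone and pseudo-monotone operators}

\begin{definition}
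(i) An operator $\A:V\to2^{V^*}$ is \emph{maximal-monotone} if, for $u\in V$ and $z\in V^*$,
$$z\in\A(u)\iff \la z-w,u-v\ra\ge0\ \text{ for all }v\in V,\ w\in\A(v).$$
In particular, each set $\A(u)$ is closed and convex.

(ii) An operator $B:V\to V^*$ is \emph{pseudo-monotone} if $u_n\wto u$ in $V$ and $\limsup_n\la B(u_n),u_n-u\ra\le0$ together imply
\begin{equation}\label{pm}
\la B(u),u-v\ra\le\liminf_{n}\la B(u_n),u_n-v\ra\quad\text{for all }v\in V.
\end{equation}
\end{definition}

The following property of the sum is classical, cf.~\cite{BH}.

\begin{lemma}\label{closure}
Let $\A$ be maximal-monotone with nonempty values, let $B$ be pseudo-monotone, and put $F=\A+B$. Suppose that $u_n\wto u$ in $V$, $y_n\in F(u_n)$ and $\limsup_n\la y_n,u_n-u\ra\le0$. Then $\la y_n,u_n-u\ra\to0$, and every weak limit of a subsequence of $\{y_n\}$ lies in $F(u)$.
\end{lemma}

\begin{proof}
Put $z_n=y_n-B(u_n)\in\A(u_n)$ and fix $z\in\A(u)$. By monotonicity,
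$$\la z_n,u_n-u\ra\ge\la z,u_n-u\ra\to0 .$$
Hence $\limsup_n\la B(u_n),u_n-u\ra\le0$, and \eqref{pm} holds. With $v=u$ it gives $\la B(u_n),u_n-u\ra\to0$, and therefore also $\la z_n,u_n-u\ra\to0$. With $v=u\pm v'$, $v'\in V$, it then gives $B(u_n)\wto B(u)$. If $y_n\wto y$ along a subsequence, then for $w\in\A(v)$ we have along that subsequence
$$0\le\la z_n-w,u_n-v\ra\to\la y-B(u)-w,u-v\ra.$$
Thus $y-B(u)\in\A(u)$.
\end{proof}

\subsection{Stochastic integrals}

We use It\^o's formula in the following form \cite{KR,GK82}; see also \cite[Theorem 4.2.5]{LR}.

\begin{lemma}\label{ito}
Let $x\in H$, and let $\xi$, $G$ and $\bar X$ be progressively measurable with values in $V^*$, $L_2(U,H)$ and $V$, respectively. Assume that
$$\int_0^T\big(\|\xi\|_{V^*}^{\alpha'}+\|G\|_\HS^2+\|\bar X\|_V^\alpha\big)dt<\infty\quad\text{a.s.},$$
and that $X(t):=x-\int_0^t\xi\,ds+\int_0^tG\,dW$ equals $\bar X$ a.e.\ on $\Omega_T$. Then a.s.\ $X\in C([0,T],H)$ and, for all $t$,
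$$\|X(t)\|_H^2=\|x\|_H^2+\int_0^t\big(\|G\|_\HS^2-2\la\xi,\bar X\ra\big)ds+2\int_0^t\la X,G\,dW\ra_H .$$
\end{lemma}

The next lemma is a variant of \cite[Lemma 2.1]{DGT}. Its proof is in the Appendix.

\begin{lemma}\label{stochint}
Let $W_n$ and $W$ be cylindrical Wiener processes on one probability space, each with its own filtration, such that $W_n^k(t)\to W^k(t)$ a.s.\ for all $k$ and $t$. Let $G_n$ and $G$ be progressively measurable for the respective filtrations, with $G_n\to G$ in $L^2(\Omega_T,L_2(U,H))$. Then $\int_0^tG_n\,dW_n\to\int_0^tG\,dW$ in probability for every $t$.
\end{lemma}

\section{Well-posedness}\label{wp}

\subsection{Main results}

The notion of solution and the hypotheses are those of \cite{FHL}.

\begin{definition}
A \emph{weak solution} of \eqref{sei} consists of a stochastic basis, a cylindrical Wiener process $W$ on it, and processes $X\in L^\alpha(\Omega_T,V)\cap L^2(\Omega_T,H)$ and $\eta\in L^1(\Omega_T,V^*)$ such that
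\begin{enumerate}[(i)]
\item $X$ has a.s.\ continuous paths in $H$;
\item $X$ and $\int_0^\cdot\eta\,ds$ are adapted;
\item $\eta\in\A(\cdot,X)$ a.e.\ on $\Omega_T$;
\item a.s., for all $t\in[0,T]$,
$$X(t)=x-\int_0^t\big(\eta(s)+B(s,X(s))\big)ds+\int_0^t\sigma(s,X(s))\,dW(s)\quad\text{in }V^*.$$
\end{enumerate}
Inside integrals, $X$ stands for a $V$-valued progressively measurable version. We say that \eqref{sei} has a \emph{strong solution} if such a pair $(X,\eta)$ exists for every prescribed basis and $W$.
\end{definition}

Let $\alpha>1$, $\beta\ge0$, $C,\delta>0$ and $f\in L^1([0,T],[0,\infty))$. The following conditions are required for a.e.\ $t$ and all $u\in V$.

\begin{enumerate}
\item[$(\mathbf H_\A^1)$] $\A(t,\cdot)$ is maximal-monotone.
\item[$(\mathbf H_\A^2)$] $\la z,u\ra\ge\delta\|u\|_V^\alpha-f(t)$ for all $z\in\A(t,u)$.
\item[$(\mathbf H_\A^3)$] $\inf_{z\in\A(t,u)}\|z\|_{V^*}^{\alpha'}\le(f(t)+C\|u\|_V^\alpha)(1+\|u\|_H^\beta)$.
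\item[$(\mathbf H_B^1)$] $2\la B(t,u),u\ra\ge-f(t)(1+\|u\|_H^2)$.
\item[$(\mathbf H_B^2)$] $\|B(t,u)\|_{V^*}^{\alpha'}\le(f(t)+C\|u\|_V^\alpha)(1+\|u\|_H^\beta)$.
\item[$(\mathbf H_\sigma)$] $\|\sigma(t,u)\|_\HS^2\le f(t)(1+\|u\|_H^2)$, and $\sigma(t,\cdot):V\to L_2(U,H)$ is continuous when $V$ carries the norm of $H$.
\end{enumerate}

Condition $(\mathbf H_\A^3)$ is the bound on the minimal section in \cite{FHL}; as there, it entails $\A(t,u)\neq\emptyset$. The measurability of $\A$ enters only through one consequence: \emph{for each fixed $u$, the map $t\mapsto\A(t,u)$ has a measurable selection, defined for a.e.\ $t$.} This holds for either usual meaning of measurability, by the Kuratowski--Ryll-Nardzewski theorem for Effros-measurable maps and by Aumann's theorem for maps with measurable graph \cite[Chapter III]{CV}.

The main result is Theorem 3.1 of \cite{FHL}, where $V$ and $V^*$ are assumed uniformly convex.

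\begin{theorem}\label{weak}
Assume $(\mathbf H_\A^1)$--$(\mathbf H_\A^3)$, $(\mathbf H_B^1)$, $(\mathbf H_B^2)$ and $(\mathbf H_\sigma)$, and let $B(t,\cdot)$ be pseudo-monotone for a.e.\ $t$. For every $x\in H$, \eqref{sei} has a weak solution such that, for all $p\ge2$,
\begin{equation}\label{moment}
\E\sup_{t\le T}\|X(t)\|_H^p+\E\Big(\int_0^T\|X(t)\|_V^\alpha dt\Big)^{p/2}\le C_p(1+\|x\|_H^p).
\end{equation}
\end{theorem}

For uniqueness, pseudo-monotonicity is replaced by two further conditions, required for a.e.\ $t$ and all $u,v,w\in V$.

\begin{enumerate}
\item[$(\mathbf H_B^3)$] $s\mapsto\la B(t,u+sv),w\ra$ is continuous on $\mathbb R$.
\item[$(\mathbf H_B^4)$] There are measurable $\rho,\zeta:V\to[0,\infty)$, independent of $t$, with $\rho(u)+\zeta(u)\le C(1+\|u\|_V^\alpha)(1+\|u\|_H^\beta)$ and
\begin{multline*}
-2\la B(t,u)-B(t,v),u-v\ra+\|\sigma(t,u)-\sigma(t,v)\|_\HS^2\\
\le(f(t)+\rho(u)+\zeta(v))\|u-v\|_H^2 .
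\end{multline*}
\end{enumerate}

The next statement combines the other two well-posedness theorems of \cite{FHL}.

\begin{theorem}\label{strong}
Assume $(\mathbf H_\A^1)$--$(\mathbf H_\A^3)$, $(\mathbf H_B^1)$--$(\mathbf H_B^4)$ and $(\mathbf H_\sigma)$. For every $x\in H$, \eqref{sei} has a pathwise unique strong solution $X(\cdot,x)$, and it satisfies \eqref{moment}. If $x_n\to x$ in $H$, then for all $p>0$,
$$\E\sup_{t\le T}\|X(t,x_n)-X(t,x)\|_H^p\to0 .$$
\end{theorem}

\subsection{Approximating sequences}

Until the end of Subsection \ref{pfweak} we assume the hypotheses of Theorem \ref{weak}. Enlarging $f$, we take $f\ge1$. Constants $C$ may change from line to line and never depend on $n$. Put $F=\A+B$ and $\gamma=2+\alpha\beta$.

\begin{lemma}\label{bounds}
For a.e.\ $t$, all $u,v\in V$ and all $y\in F(t,u)$,
\begin{align}
\la y,u\ra&\ge\delta\|u\|_V^\alpha-2f(t)(1+\|u\|_H^2),\label{coer}\\
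\|y\|_{V^*}^{\alpha'}&\le C(f(t)+\|u\|_V^\alpha)(1+\|u\|_H)^\beta,\label{growth}\\
\la y,u-v\ra&\ge\tfrac\delta2\|u\|_V^\alpha-C(1+\|u\|_H)^\gamma(f(t)+\|v\|_V^\alpha).\label{lower}
\end{align}
\end{lemma}

\begin{proof}
Conditions $(\mathbf H_\A^2)$ and $(\mathbf H_B^1)$ give \eqref{coer}. If $z\in\A(t,u)$, $\|e\|_V\le1$ and $w\in\A(t,u+e)$, then $\la z,e\ra\le\la w,e\ra\le\|w\|_{V^*}$ by monotonicity. Take the infimum over $w$ and then the supremum over $e$. Now $(\mathbf H_\A^3)$ and $(\mathbf H_B^2)$ give \eqref{growth}. Finally, by \eqref{growth} and Young's inequality,
$$\la y,v\ra\le\tfrac\delta2(f(t)+\|u\|_V^\alpha)+C(1+\|u\|_H)^{\beta(\alpha-1)}\|v\|_V^\alpha .$$
Subtracting this from \eqref{coer} gives \eqref{lower}.
\end{proof}

Choose an orthonormal basis $\{e_j\}\subset V$ of $H$ whose span is dense in $V$. Let $H_n=\operatorname{span}\{e_1,\dots,e_n\}$ and $P_ny=\sum_{j\le n}\la y,e_j\ra e_j$ for $y\in V^*$.

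Fix $n$ and a dense sequence in $H_n$. For each member $v$ of the sequence, choose a measurable selection $a(\cdot,v)$ of $F(\cdot,v)$. Define the radius
$$r(v):=n^{-1}(1+\|v\|_V)^{-\alpha-\beta}.$$
By \eqref{growth} and the inequality $s\le1+s^{\alpha'}$,
\begin{equation}\label{radius}
r(v)\,\|a(t,v)\|_{V^*}\le Cf(t)/n .
\end{equation}
For $u\in H_n$, let $\pi(u)$ be the first member $v$ of the sequence with $\|u-v\|_V<r(v)/2$. It exists because $r$ is positive and continuous, and $\pi$ is Borel.

\medskip
\noindent\textbf{The polygon.} Set $\tau_0=0$ and $X_n(0)=P_nx$. Given $\tau_k$ and $X_n(\tau_k)$, put $v_k=\pi(X_n(\tau_k))$ and define
$$X_n(t):=X_n(\tau_k)-\int_{\tau_k}^tP_na(s,v_k)\,ds+\int_{\tau_k}^tP_n\sigma(s,v_k)\,dW(s)$$
up to the stopping time
$$\tau_{k+1}:=T\wedge\inf\{t\ge\tau_k:\|X_n(t)-v_k\|_V\ge r(v_k)\}.$$
On $[\tau_k,\tau_{k+1})$ put
$$Y_n(t):=v_k,\qquad\xi_n(t):=a(t,v_k),\qquad\sigma_n(t):=P_n\sigma(t,v_k).$$
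No equation has been solved here. The construction uses only countably many integrals of deterministic functions. Hence these processes are progressively measurable functionals of $W$, given by the same rule on every probability space.

On each interval $[0,\tau_k)$, apart from a fixed null set of times, we have $\xi_n\in F(\cdot,Y_n)$ and, by \eqref{radius},
\begin{equation}\label{close}
\|X_n-Y_n\|_V\le1/n,\qquad|\la\xi_n,X_n-Y_n\ra|\le Cf/n .
\end{equation}
Moreover, for $t\le\tau_k$,
\begin{equation}\label{scheme}
X_n(t)=P_nx-\int_0^tP_n\xi_n\,ds+\int_0^t\sigma_n\,dW .
\end{equation}

\begin{lemma}\label{apriori}
Almost surely $\tau_k=T$ for some $k$. For all $p\ge2$,
\begin{gather}
\E\sup_{t\le T}\|X_n(t)\|_H^p+\E\Big(\int_0^T\|Y_n\|_V^\alpha dt\Big)^{p/2}\le C_p(1+\|x\|_H^p),\label{est}\\
\sup_n\E\Big(\int_0^T\|\xi_n\|_{V^*}^{\alpha'}dt\Big)^p<\infty.\label{estxi}
\end{gather}
\end{lemma}

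\begin{proof}
Fix $k$ and let
$$Z(t):=1+\|X_n(t\wedge\tau_k)\|_H^2+2\delta\int_0^{t\wedge\tau_k}\|Y_n\|_V^\alpha ds .$$
Each step moves $X_n$ by at most $2$ in $V$, so $Z$ is bounded. It\^o's formula in $H_n$, together with \eqref{close}, \eqref{coer} and $(\mathbf H_\sigma)$, gives
$$Z(t)\le1+\|x\|_H^2+C\int_0^tfZ\,ds+N(t),$$
where $N(t)=2\int_0^{t\wedge\tau_k}\la X_n,\sigma_ndW\ra_H$ has quadratic variation at most $C\int_0^tfZ^2ds$. For $q\ge2$, the Burkholder--Davis--Gundy (BDG) inequality and H\"older's inequality for the measure $f\,ds$ yield
$$\E\sup_{s\le t}Z(s)^q\le C_q(1+\|x\|_H^{2q})+C_q\int_0^tf(s)\,\E Z(s)^q\,ds .$$
By Gronwall's lemma, $\E\sup_{s\le T}Z(s)^q\le C_q(1+\|x\|_H^{2q})$, uniformly in $k$ and $n$. Jensen's inequality extends this bound to $q\ge1$.

Let $\tau_\infty=\lim_k\tau_k$. By monotone convergence, $X_n$ is a.s.\ bounded on $[0,\tau_\infty)$ in the finite-dimensional space $H_n$, and hence so is $Y_n$. On this interval $\|\xi_n\|_{V^*}+\|\sigma_n\|_\HS^2$ is therefore a.s.\ integrable, so $X_n(\tau_k)$ converges a.s.\ by \eqref{scheme}. But on the event that $\tau_k<T$ for all $k$, we have a.s.
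$$\inf_k\|X_n(\tau_{k+1})-X_n(\tau_k)\|_V\ge\inf_kr(v_k)/2>0 .$$
This event is thus null. Letting $k\to\infty$ in the bound for $Z$ gives \eqref{est}. Finally, \eqref{estxi} follows from \eqref{growth}, \eqref{close} and \eqref{est}.
\end{proof}

\subsection{Pre-compactness}

We identify $u\in H$ with its coordinate sequence $(\la u,e_j\ra)_j\in\mathbb R^{\mathbb N}$, and $W$ with $(W^k)_k$. Then $X_n$ and $W$ are random elements of the Polish space $\Upsilon:=C([0,T],\mathbb R)^{\mathbb N}$.

\begin{lemma}\label{tight}
The sequence $\{X_n\}$ is tight in $\Upsilon$.
\end{lemma}

\begin{proof}
It suffices to treat each coordinate. Let $\Lambda(t)=\int_0^tf\,ds$, so that $\Lambda(t)-\Lambda(s)\ge t-s$ for $s\le t$. In \eqref{scheme}, apply H\"older's inequality to the drift and the BDG inequality to the noise. Lemma \ref{apriori} gives
\begin{align*}
\E|\la X_n(t)-X_n(s),e_j\ra|^{4\alpha}
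&\le C\|e_j\|_V^{4\alpha}(t-s)^4+C(\Lambda(t)-\Lambda(s))^{2\alpha}\\
&\le C_j(\Lambda(t)-\Lambda(s))^2 .
\end{align*}
The initial values are bounded, so Kolmogorov's tightness criterion applies after the deterministic time change $\Lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{weak}}\label{pfweak}

We show that every limit of the polygons is a solution.

\begin{proposition}\label{limit}
Let $n\to\infty$ along some sequence, and let $X_n$ be the polygons driven by cylindrical Wiener processes $W_n$ on a common probability space. Suppose that $(X_n,W_n)\to(X,W)$ a.s.\ in $\Upsilon^2$, and that $X$ is adapted to a normal filtration for which $W$ is a cylindrical Wiener process. Then $X$ satisfies \eqref{moment}, and $(X,\eta,W)$ is a weak solution of \eqref{sei} for some $\eta$.
\end{proposition}

\begin{proof}
We pass to subsequences without changing notation.

\smallskip
\textbf{Step 1 (Convergence in $H$).} Extend $\|\cdot\|_H$ and $\|\cdot\|_V$ to $\mathbb R^{\mathbb N}$ by the value $+\infty$. Both are lower semicontinuous, because their closed balls are weakly compact. By \eqref{close}, $Y_n$ also converges to $X$ coordinatewise, so \eqref{est} and Fatou's lemma give \eqref{moment}. In particular $X$ is $H$-valued, and $X\in V$ a.e.\ on $\Omega_T$. By Pettis' theorem, $X\mathbf 1_{\{X\in V\}}$ is a $V$-valued progressively measurable version.

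Since $V\subset H$ is compact, $\|u-P_mu\|_H\le\varepsilon_m\|u\|_V$ for $u\in V$, with $\varepsilon_m\to0$. Hence
$$\|Y_n-X\|_H\le\|P_m(Y_n-X)\|_H+\varepsilon_m\|Y_n-X\|_V .$$
For fixed $m$, the first term on the right tends to $0$ a.e.\ and is bounded in $L^2(\Omega_T)$. The second has integral at most $C\varepsilon_m$. Thus $Y_n\to X$ in $L^1(\Omega_T,H)$, and we may assume that
\begin{equation}\label{ae}
Y_n\to X\ \text{ in }H,\quad\text{a.e.\ on }\Omega_T .
\end{equation}

The functions
$$\Gamma_n:=(1+\|Y_n\|_H)^\gamma\,(f+\|X\|_V^\alpha)$$
are uniformly integrable on $\Omega_T$. Indeed, on $\{\|Y_n\|_H\le R\}$ they are dominated by one integrable function. On the complement their integral is at most
$$R^{-1}\,\E\Big[\sup_{t<T}(1+\|Y_n(t)\|_H)^{\gamma+1}\int_0^T(f+\|X\|_V^\alpha)dt\Big]\le C/R,$$
by \eqref{est} and \eqref{moment}. Since $\|\sigma_n\|_\HS^2\le\Gamma_n$, it follows from \eqref{ae}, $(\mathbf H_\sigma)$ and Vitali's theorem that
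\begin{equation}\label{sig}
\sigma_n\to\sigma(\cdot,X)\quad\text{in }L^2(\Omega_T,L_2(U,H)).
\end{equation}

\smallskip
\textbf{Step 2 (The limit equation).} By \eqref{estxi} we may assume that $\xi_n\wto\xi$ in $L^{\alpha'}(\Omega_T,V^*)$. For $n\ge j$, \eqref{scheme} gives
$$\int_0^t\la\xi_n,e_j\ra ds=\Big\la x-X_n(t)+\int_0^t\sigma_n\,dW_n,\ e_j\Big\ra .$$
The left side converges weakly in $L^{\alpha'}(\Omega)$. The right side converges in probability, by \eqref{sig} and Lemma \ref{stochint}. The two limits must agree, and both are continuous in $t$. As the span of the $e_j$ is dense in $V$, we obtain a.s.
\begin{equation}\label{limeq}
X(t)=x-\int_0^t\xi\,ds+\int_0^t\sigma(s,X)\,dW,\qquad t\in[0,T].
\end{equation}
In particular $\int_0^\cdot\xi\,ds$ is adapted, so its left derivative is a progressively measurable version of $\xi$. By Lemma \ref{ito}, $X$ is continuous in $H$.

It remains to prove that $\xi\in F(\cdot,X)$ a.e. We can then take $\eta:=\xi-B(\cdot,X)$, which lies in $L^{\alpha'}(\Omega_T,V^*)$ by $(\mathbf H_B^2)$ and \eqref{moment}.

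\smallskip
\textbf{Step 3 (Comparison of energies).} Apply It\^o's formula to \eqref{scheme} and to \eqref{limeq}. The stochastic integrals are martingales by \eqref{est} and \eqref{moment}, so
\begin{align*}
2\,\E\int_0^T\la\xi_n,X_n\ra dt&=\|P_nx\|_H^2-\E\|X_n(T)\|_H^2+\E\int_0^T\|\sigma_n\|_\HS^2dt,\\
2\,\E\int_0^T\la\xi,X\ra dt&=\|x\|_H^2-\E\|X(T)\|_H^2+\E\int_0^T\|\sigma(t,X)\|_\HS^2dt.
\end{align*}
By Fatou's lemma and \eqref{sig}, the upper limit of the first line is at most the second line. Put $g_n:=\la\xi_n,Y_n-X\ra$. Using \eqref{close} and $\xi_n\wto\xi$, we conclude that
\begin{equation}\label{energy}
\limsup_n\E\int_0^Tg_n\,dt\le0 .
\end{equation}

\smallskip
\textbf{Step 4 (The inclusion).} By \eqref{lower},
\begin{equation}\label{gn}
g_n\ge\tfrac\delta2\|Y_n\|_V^\alpha-C\Gamma_n .
\end{equation}
At a.e.\ point of $\Omega_T$ the sequence $\Gamma_n$ is bounded, by \eqref{ae}. At such a point, \eqref{gn}, \eqref{ae} and \eqref{growth} show the following.
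\begin{itemize}
\item[$(*)$] Along any subsequence on which $g_n$ is bounded above, $Y_n\wto X$ in $V$ and $\xi_n$ is bounded in $V^*$.
\end{itemize}
Lemma \ref{closure} therefore excludes a subsequence with $\limsup g_n<0$. In other words, $g_n^-:=\max\{-g_n,0\}\to0$ a.e. Since $g_n^-\le C\Gamma_n$, the convergence also holds in $L^1(\Omega_T)$. Now $|g_n|=g_n+2g_n^-$, so \eqref{energy} gives $g_n\to0$ in $L^1(\Omega_T)$. We may thus assume that $g_n\to0$ a.e.

By Mazur's lemma, there are convex combinations $\hat\xi_m$ of $\{\xi_n:n\ge m\}$ that converge to $\xi$ in $L^{\alpha'}(\Omega_T,V^*)$, and a.e.\ along a subsequence. Fix a point $(t,\omega)$ outside all the exceptional null sets, and let $v\in V$. By $(*)$, the sequence $\xi_n$ is bounded at this point. So it has a subsequence that realizes $\limsup_n\la\xi_n,v\ra$ and converges weakly, and by Lemma \ref{closure} the limit lies in $F(t,X)$. Hence
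$$\la\xi,v\ra=\lim_m\la\hat\xi_m,v\ra\le\limsup_n\la\xi_n,v\ra\le\sup_{y\in F(t,X)}\la y,v\ra .$$
This holds for every $v\in V$. Since $V$ is reflexive and $F(t,X)$ is closed and convex, the Hahn--Banach theorem gives $\xi\in F(t,X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
By Lemma \ref{tight} and the theorems of Prokhorov and Skorokhod, a subsequence of the pairs $(X_n,W)$ has copies $(\widetilde X_n,\widetilde W_n)$ that converge a.s.\ in $\Upsilon^2$ to some $(\widetilde X,\widetilde W)$. Since $X_n$ is a measurable function of $W$, the copy $\widetilde X_n$ is the polygon driven by $\widetilde W_n$.

For each $s$, the increments of $\widetilde W_n$ after time $s$ are independent of the restriction of $(\widetilde X_n,\widetilde W_n)$ to $[0,s]$. Independence is preserved under convergence in law. So $\widetilde W$ is a cylindrical Wiener process for the filtration generated by $(\widetilde X,\widetilde W)$ and, by continuity of its paths, for the usual augmentation. Proposition \ref{limit} completes the proof.
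\end{proof}

\subsection{Proof of Theorem \ref{strong}}

By Lemma \ref{locmon} in the Appendix, $B(t,\cdot)$ is pseudo-monotone for a.e.\ $t$. All the results above are therefore available.

\smallskip
\textbf{Step 1 (Uniqueness).} Let $(X,\eta)$ and $(X',\eta')$ be solutions with the same basis and noise, starting from $x$ and $x'$. As in Step 2 above, their drifts have progressively measurable versions. By \eqref{growth}, the drifts lie a.s.\ in $L^{\alpha'}([0,T],V^*)$. The process
$$K(t):=\int_0^t\big(f+\rho(X)+\zeta(X')\big)ds$$
is a.s.\ finite. Lemma \ref{ito}, $(\mathbf H_\A^1)$ and $(\mathbf H_B^4)$ give
$$e^{-K(t)}\|X(t)-X'(t)\|_H^2\le\|x-x'\|_H^2+N(t)$$
for a continuous local martingale $N$ with $N(0)=0$. The right side is nonnegative, hence a supermartingale. By the maximal inequality, for all $\varepsilon,R>0$,
\begin{equation}\label{stab}
\PP\Big(\sup_{t\le T}\|X(t)-X'(t)\|_H^2>\varepsilon\Big)\le\frac{e^R}{\varepsilon}\|x-x'\|_H^2+\PP(K(T)>R).
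\end{equation}
If $x=x'$, letting $R\to\infty$ gives $X=X'$. The equation then gives $\eta=\eta'$ a.e.

\smallskip
\textbf{Step 2 (Strong existence).} We use the argument of Gy\"ongy and Krylov \cite{GK96}. Construct the polygons on the prescribed basis, and let $n_i,m_i\to\infty$. Apply the proof of Theorem \ref{weak} to the triples $(X_{n_i},X_{m_i},W)$. A subsequence converges in law to a triple $(\widetilde X,\widetilde X',\widetilde W)$, where $\widetilde W$ is a Wiener process for the filtration of the triple. By Proposition \ref{limit}, both $\widetilde X$ and $\widetilde X'$ solve \eqref{sei}, so they coincide by Step 1.

Thus $\{X_n\}$ is Cauchy in probability in $\Upsilon$, and a subsequence converges a.s.\ to an adapted process. Proposition \ref{limit} with $W_n=W$ shows that this process is a solution and satisfies \eqref{moment}.

\smallskip
\textbf{Step 3 (Continuous dependence).} Apply \eqref{stab} to $X(\cdot,x_n)$ and $X(\cdot,x)$. By \eqref{moment}, $\E K(T)$ is bounded in $n$. Letting $n\to\infty$ and then $R\to\infty$ gives convergence in probability in $C([0,T],H)$. All moments are bounded by \eqref{moment}, so the convergence holds in every $L^p$. \qed

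\section{Finite time extinction}\label{ext}

\subsection{Main result}

Let $\alpha\in(1,2)$, and let the noise be linear:
$$\sigma(t,u)b_k=h_k(t)u,\qquad h:=\sum_kh_k^2\in L^1_{\rm loc}([0,\infty)).$$
We assume that for a.e.\ $t\ge0$, all $u\in V$ and all $z\in\A(t,u)$,
\begin{equation}\label{star}
\la z,u\ra\ge\delta\|u\|_V^\alpha,\qquad2\la B(t,u),u\ra\ge-(\alpha-1)h(t)\|u\|_H^2 .
\end{equation}
These assumptions follow from $(\mathbf H_\A^{2*})$, $(\mathbf H_B^{1*})$ and $(\mathbf H_\sigma^*)$ of \cite{FHL}, so the next result contains Theorem 4.1 there. Fix $c_0>0$ with $\|\cdot\|_V\ge c_0\|\cdot\|_H$.

\begin{theorem}\label{extinct}
Assume \eqref{star}, and the hypotheses of Theorem \ref{strong} on every bounded interval. Let $X$ be the solution on $[0,\infty)$ and $\tau_e:=\inf\{t\ge0:X(t)=0\}$. Then a.s.\ $X(t)=0$ for all $t\ge\tau_e$. Moreover, with $c^*=\big((2-\alpha)\delta c_0^\alpha\big)^{-1}$,
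$$\E\tau_e\le c^*\|x\|_H^{2-\alpha},\qquad\PP(\tau_e\le T)\ge1-\frac{c^*\|x\|_H^{2-\alpha}}{T}\quad(T>0).$$
\end{theorem}

\subsection{Proof of Theorem \ref{extinct}}

Let $S=\|X\|_H^2$. By Lemma \ref{ito} and \eqref{star},
$$dS=D\,dt+2S\sum_kh_k\,dW^k,\qquad\text{where }\ D\le-2\delta c_0^\alpha S^{\alpha/2}+\alpha hS .$$
Hence $S(t)\exp(-\alpha\int_0^th\,ds)$ is a nonnegative continuous supermartingale. It therefore stays at $0$ once it reaches $0$.

Let $\theta=1-\alpha/2$ and $s_\varepsilon=\inf\{t\ge0:S(t)\le\varepsilon\}$. Apply It\^o's formula to $S^\theta$ up to $s_\varepsilon$. The second-order term is $-\alpha\theta hS^\theta$, and it cancels the contribution of $\alpha hS$. Consequently
$$S(t\wedge s_\varepsilon)^\theta+\frac{t\wedge s_\varepsilon}{c^*}\le\|x\|_H^{2-\alpha}+N(t),$$
where $N$ is a local martingale with $N(0)=0$. The right side is nonnegative, so its expectation is at most $\|x\|_H^{2-\alpha}$. Let $t\to\infty$ and then $\varepsilon\downarrow0$. By continuity $s_\varepsilon\uparrow\tau_e$, which gives the bound on $\E\tau_e$. Markov's inequality gives the last assertion. \qed

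\section{Appendix}

\begin{proof}[Proof of Lemma \ref{stochint}]
Let $Q_m$ be the projection of $U$ onto $\operatorname{span}\{b_1,\dots,b_m\}$, and divide $[0,t]$ into $m$ equal intervals. Define $\Pi_mG$ to be $0$ on the first interval and, on each later one, the average of $GQ_m$ over the preceding interval. The maps $\Pi_m$ preserve progressive measurability. They are linear contractions of $L^2([0,t]\times\Omega,L_2(U,H))$ and converge strongly to the identity.

For fixed $m$, we have $\int_0^t\Pi_mG_n\,dW_n\to\int_0^t\Pi_mG\,dW$ in probability, because these integrals are finite sums of products of convergent factors. By It\^o's isometry, removing $\Pi_m$ changes either integral in $L^2(\Omega,H)$ by at most
$$2\|G_n-G\|_{L^2}+\|G-\Pi_mG\|_{L^2}.$$
Let $n\to\infty$ and then $m\to\infty$.
\end{proof}

The last lemma is due to Liu \cite{Liu}. It is not used in the proof of Theorem \ref{weak}.

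\begin{lemma}\label{locmon}
Under $(\mathbf H_B^3)$ and $(\mathbf H_B^4)$, $B(t,\cdot)$ is pseudo-monotone for a.e.\ $t$.
\end{lemma}

\begin{proof}
We suppress $t$. Let $u_n\wto u$ in $V$ with $\limsup_n\la B(u_n),u_n-u\ra\le0$. By compactness, $u_n\to u$ in $H$. For $v\in V$ and $s\in(0,1)$, put $v_s=u+s(v-u)$. By $(\mathbf H_B^4)$, there is a constant $L$, independent of $n$ and $s$, such that
\begin{align*}
(1-s)\la B(u_n),u_n-u\ra+s\la B(u_n),u_n-v\ra&=\la B(u_n),u_n-v_s\ra\\
&\ge\la B(v_s),u_n-v_s\ra-L\|u_n-v_s\|_H^2 .
\end{align*}
Letting $n\to\infty$ and dividing by $s$, we get
$$\liminf_n\la B(u_n),u_n-v\ra\ge\la B(v_s),u-v\ra-Ls\|u-v\|_H^2 .$$
As $s\downarrow0$, $(\mathbf H_B^3)$ gives \eqref{pm}.
\end{proof}

\end{document}
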